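\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\arraystretch}{1.25}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vac}{\mathbf{1}}
\newcommand{\Rad}{\operatorname{Rad}}

\title[A short proof of the Arakawa--Moreau conjecture]
{A Short Proof of the Arakawa--Moreau Conjecture on Maximal Ideals of Affine Vertex Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Arakawa and Moreau names generators for the maximal ideal of a
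universal affine vertex algebra of type $D$ or $E$ at certain negative integer
levels. Its last open cases were settled by Jin using minimal $W$-algebras. We
prove the whole conjecture by one elementary argument, which uses no
$W$-algebras, associated varieties or Kazhdan--Lusztig theory.

The generators correspond to the forks of the affine Dynkin diagram, and each
is a power of a Laplacian in an orthogonal subalgebra. A positivity argument
turns each generator into one linear inequality on the weight of a singular
vector of the quotient. These inequalities allow the weight to be made dominant
by reflecting along a single path of the diagram. The Kac--Kazhdan linkage
principle then shows that the singular vector is the vacuum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and the conjecture}

Let $\g$ be a complex simple Lie algebra of type $D$ or $E$, with highest root
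$\theta$ and dual Coxeter number $h^\vee$. Write $V^k(\g)$ for the universal
affine vertex algebra of level $k$, write $L_k(\g)$ for its simple graded
quotient, and put
\[
 \Rad V^k(\g)=\ker\bigl(V^k(\g)\to L_k(\g)\bigr).
\]
This paper concerns generators of this ideal at the negative levels studied by
Arakawa and Moreau \cite{AM}.

The generators come from the symmetric square of $\g$. The simple roots
orthogonal to $\theta$ define a semisimple subalgebra $\g^\natural$, and there
is a multiplicity-free decomposition \cite[Section~2]{AM}
\begin{equation}\label{eq:S2}
 S^2(\g)\cong L_\g(2\theta)\oplus L_\g(0)\oplus
 \bigoplus_{\vartheta}L_\g(\theta+\vartheta),
\end{equation}
where $\vartheta$ runs over the highest roots of the simple ideals of
$\g^\natural$. Choose a highest-weight vector in each summand
$L_\g(\theta+\vartheta)$. In type $E$ there is one such vector, $w$. In type
$D_4$ there are three, $w_1,w_3,w_4$, with $\vartheta=\alpha_1,\alpha_3,\alpha_4$.
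In type $D_\ell$, $\ell\ge5$, there are two, $w_A$ and $w_D$, belonging to the
ideals of types $A_1$ and $D_{\ell-2}$. Let
\[
 \sigma(xy)=\tfrac12\bigl(x(-1)y(-1)+y(-1)x(-1)\bigr).
\]
As in \cite{AM}, the symbol $\sigma(w)^m$ denotes the $m$th power in
$U(t^{-1}\g[t^{-1}])$, applied to the vacuum. Arakawa and Moreau proved that
the powers listed in Theorem~\ref{thm:main} are singular vectors
\cite[Theorem~4.2]{AM}. Their Conjecture~1 says that these vectors generate
$\Rad V^k(\g)$.

In the notation of Theorem~\ref{thm:main}, the cases $n=0$ are due to
Per\v{s}e for $D_4$ \cite{Perse}, to Arakawa and Moreau for $E_6,E_7,E_8$
\cite{AM}, and to Adamovi\'c, Kac, M\"oseneder Frajria, Papi and Per\v{s}e for
$D_\ell$ \cite{AKMPP}. Jin \cite{Jin} proved all the remaining cases. His proof
passes to the minimal Drinfeld--Sokolov reduction and shows that it is simple,
using Ramond Zhu algebras, spectral flow and Casimir estimates for each type.

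More recently, Jiang, Song and Wu \cite{JSW} determined the weights and
multiplicities of a minimal system of generators of $\Rad V^k(\g)$ for every
simple $\g$ and every noncritical $k$. This much more general theorem offers a
second route to the conjecture. It rests on Kazhdan--Lusztig coefficients and on
coherent sheaves on the Springer resolution.

\subsection{Main result}

We give a new proof of the following theorem, which is
\cite[Theorem~1.1]{Jin}.

\begin{theorem}[The Arakawa--Moreau maximal-ideal conjecture]\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $\ell\ge5$, $n\in\{0,1\}$ and $k=n-2$. Then
\[
 \Rad V^k(D_\ell)=\bigl\langle\sigma(w_A)^{n+\ell-3},\ \sigma(w_D)^{n+1}\bigr\rangle.
\]
\item Let $\g$ be $D_4$, $E_6$, $E_7$ or $E_8$, let $n$ be an integer with
$0\le n\le h^\vee/6$, and let $k=n-h^\vee/6-1$. Then
\[
 \Rad V^k(\g)=
 \begin{cases}
 \bigl\langle\sigma(w_1)^{n+1},\ \sigma(w_3)^{n+1},\ \sigma(w_4)^{n+1}\bigr\rangle,
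   &\g=D_4,\\
 \bigl\langle\sigma(w)^{n+1}\bigr\rangle,&\g=E_6,E_7,E_8.
 \end{cases}
\]
\end{enumerate}
\end{theorem}

No case of the theorem is assumed, and no result of \cite{Jin} or \cite{JSW} is
used. Beyond textbook Lie theory, we need the decomposition \eqref{eq:S2}, the
singularity of the generators, and the linkage principle of Kac and Kazhdan
\cite{KK}. The first two are already part of the formulation of the conjecture.

\subsection{Strategy of proof}

We show that the quotient by the proposed generators has no singular vector of
positive degree. There are three steps.

\smallskip
\noindent\emph{The generators are powers of Laplacians.}
Each fork of the affine Dynkin diagram, together with the path joining it to the
affine node, determines a subalgebra $\so_{2r}\subset\g$. The quadratic vectors
above are the elements
$\sum_{a=2}^r e_{\eps_1+\eps_a}e_{\eps_1-\eps_a}$ of these subalgebras. This
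formula is Per\v{s}e's in type $D$ \cite{Perse}. The passage to an orthogonal
subalgebra appears for $D_8\subset E_8$ in \cite[Section~4]{AM}, following
Garfinkle \cite{Gar}.

\smallskip
\noindent\emph{One inequality for each fork.}
If the $m$th power of this element kills a finite-dimensional simple
$\so_{2r}$-module of highest weight $\mu$, then $\mu_1-|\mu_r|<m$. The case $m=1$
follows from \cite[Section~3]{Perse}. We prove the general case by exhibiting a
matrix coefficient that is a polynomial with nonnegative coefficients. It is a
product of minors, as in the standard theory of extremal matrix coefficients
\cite{FoZ}. Deducing simplicity from restrictions on the modules over the Zhu
algebra is the method of \cite{Perse} and \cite[Section~3]{AKMPP}. There it is
applied when only $\mu=0$ survives. For $n>0$ our inequalities allow nonzero
weights, and a further step is needed.

\smallskip
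\noindent\emph{Reflection along a path.}
The inequalities imply that the shifted weight of a singular vector becomes
dominant after reflecting along one path that starts at the affine node. By
linkage, the dominant weight so obtained is the same as for the vacuum. It has
exactly one zero label, and the position of that label determines the path.
Hence the two weights coincide. This use of linkage is modelled on the classical
argument for admissible weights \cite{KW}. Products of reflections along paths
are the elements of the subregular cell, whose role at these levels was shown by
Bezrukavnikov, Kac and Krylov \cite{BKK}; see also \cite{Jin2}. We need no facts
about cells.

\subsection{Organization of the paper}

Section~\ref{sec:common} contains the whole argument and ends with a maximality
theorem stated in terms of forks. Sections~\ref{sec:Dl}--\ref{sec:E} list the
forks in each type and read off Theorem~\ref{thm:main}.

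\section{Common framework}\label{sec:common}

We use Bourbaki's numbering and normalize the invariant form by
$(\alpha\mid\alpha)=2$ for all roots $\alpha$.

\subsection{Affine weights and linkage}

Let $\widehat\g=\g[t,t^{-1}]\oplus\C K\oplus\C D$ be the affine Kac--Moody
algebra. Its simple roots are $\alpha_0=\delta-\theta$ and the simple roots of
$\g$. Let $s_i$ be the simple reflections and $\widehat W$ the group they
generate, and choose $\widehat\rho$ with $(\widehat\rho\mid\alpha_i)=1$ for all
$i$. The graded ideals of $V^k(\g)$ are its $\widehat\g$-submodules. A vector of
finite weight $\mu$ and degree $d$ has affine weight $k\Lambda_0+\mu-d\delta$.

We use two classical facts.
\begin{enumerate}
\item[(L1)] If $k\ne-h^\vee$ and a quotient of $V^k(\g)$ contains a nonzero
singular vector of weight $\lambda$, then
$\lambda+\widehat\rho\in\widehat W(k\Lambda_0+\widehat\rho)$. This is
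\cite[Theorem~2]{KK}, applied to the Verma module of highest weight
$k\Lambda_0$.
\item[(L2)] A $\widehat W$-orbit of real weights contains at most one weight
$\eta$ with $(\eta\mid\alpha_i)\ge0$ for all $i$ \cite[Proposition~3.12]{Kac}.
\end{enumerate}

\subsection{A Laplacian bound for orthogonal Lie algebras}\label{subsec:laplace}

Let $r\ge4$. Let $E$ have basis $x_{\pm1},\dots,x_{\pm r}$ and symmetric form
$(x_a,x_b)=\delta_{a,-b}$. Give $x_a$ the weight $\eps_a$, where
$\eps_{-a}=-\eps_a$. The simple roots of $\so_{2r}=\so(E)$ are
$\eps_a-\eps_{a+1}$ for $1\le a<r$, and $\eps_{r-1}+\eps_r$. For
$a\in\{\pm2,\dots,\pm r\}$ define $X_a\in\so(E)$ by
\[
 X_ax=(x_1,x)\,x_a-(x_a,x)\,x_1 .
\]
This is a root vector for $\eps_1+\eps_a$, and the $X_a$ commute with one
another. Put
\begin{equation}\label{eq:laplacian}
 \mathsf w=\sum_{a=2}^rX_aX_{-a}.
\end{equation}
Because the $X_a$ commute, we may regard $\mathsf w$ as an element of
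$S^2(\so_{2r})$ or of $U(\so_{2r})$. The map $x_a\mapsto X_a$ is equivariant for
the subalgebra $\so_{2r-2}$ that kills $x_{\pm1}$. Hence $\mathsf w$ is
$\so_{2r-2}$-invariant.

\begin{proposition}[Laplacian bound]\label{prop:laplace}
Let $M$ be a finite-dimensional simple $\so_{2r}$-module with highest weight
$\mu=\sum_a\mu_a\eps_a$, and let $m\ge1$. If $\mathsf w^mM=0$, then
$\mu_1-|\mu_r|<m$.
\end{proposition}

\begin{proof}
Put $Y=\sum_ay_aX_a$, with variables $y_{\pm2},\dots,y_{\pm r}$, and put
\[
 q_b=\sum_{a=b+1}^ry_ay_{-a}\qquad(1\le b\le r-1).
\]
From the definition of $X_a$,
\[
 e^Yx_{-1}=x_{-1}+\sum_ay_ax_a-q_1x_1,
 \qquad
 e^Yx_{-a}=x_{-a}-y_ax_1\quad(2\le a\le r).
\]
For $1\le b\le r-1$, the module $\bigwedge^bE$ is simple of highest weight
$\eps_1+\dots+\eps_b$, with lowest-weight vector
$u_b=x_{-1}\wedge\dots\wedge x_{-b}$. In the wedge product
$e^Yu_b=e^Yx_{-1}\wedge\dots\wedge e^Yx_{-b}$, subtract
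$\sum_{a=2}^by_{-a}e^Yx_{-a}$ from the first factor. That factor then has no
component along $x_{-2},\dots,x_{-b}$, and its $x_1$-component is $-q_b$.
Therefore the coefficient of $x_1\wedge x_{-2}\wedge\dots\wedge x_{-b}$ in
$e^Yu_b$ is $-q_b$. So there is a linear form $\phi_b$ on $\bigwedge^bE$ with
\[
 \phi_b(e^Yu_b)=q_b .
\]

Since $\mu$ is dominant integral, we can write
\[
 \mu=\nu+\sum_{b=1}^{r-1}c_b(\eps_1+\dots+\eps_b),
 \qquad
 \nu=|\mu_r|(\eps_1+\dots+\eps_{r-1})+\mu_r\eps_r .
\]
Here $\nu$ is dominant integral, and the $c_b$ are nonnegative integers with sum
$c=\mu_1-|\mu_r|$. Let $u_0$ be a lowest-weight vector of the simple module
$L(\nu)$, and let $\phi_0$ be the coefficient of $u_0$ in a weight basis. Then
$\phi_0(e^Yu_0)=1$. The vector
\[
 u=u_0\otimes\bigotimes_bu_b^{\otimes c_b}
 \ \in\ L(\nu)\otimes\bigotimes_b\bigl({\textstyle\bigwedge^b}E\bigr)^{\otimes c_b}
\]
generates the Cartan component, which is isomorphic to $M$. The linear form
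$\phi=\phi_0\otimes\bigotimes_b\phi_b^{\otimes c_b}$ satisfies
\[
 \phi(e^Yu)=P:=q_1^{c_1}\cdots q_{r-1}^{c_{r-1}}.
\]

As the $X_a$ commute, $\partial e^Y/\partial y_a=e^YX_a$. Hence
\[
 \phi(e^Y\mathsf w^mu)=\Delta^mP,
 \qquad
 \Delta=\sum_{a=2}^r\frac{\partial^2}{\partial y_a\,\partial y_{-a}}.
\]
Both $P$ and $\Delta$ have nonnegative coefficients, so nothing cancels in
$\Delta^mP$. Moreover $P$ contains the monomial $(y_ry_{-r})^c$. If $m\le c$,
it follows that $\Delta^mP\ne0$, and so $\mathsf w^mu\ne0$.
\end{proof}

\subsection{Forks and quadratic vectors}

The Dynkin diagram of $\widehat\g$ is a tree in which the node $0$ has exactly
one neighbor. We take $0$ as its root, so that every other node has a parent.
For a node $i$, let $|i|$ be the number of nodes on the path from $0$ to $i$,
endpoints included. Let $\beta_i$ be the sum of the simple roots on this path.
Then
\begin{equation}\label{eq:beta}
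 (k\Lambda_0+\widehat\rho\mid\beta_i)=k+|i|.
\end{equation}

A \emph{fork} is a pair $F=\{j,j'\}$ of distinct nodes with the same parent. Its
\emph{rank} is $r=r_F=|j|+1\ge4$. Let $0=i_0,i_1,\dots,i_{r-3}$ be the path from
$0$ to the common parent, and put $S=\{i_1,\dots,i_{r-3},j,j'\}$. The roots
$-\theta$ and $\alpha_i$ $(i\in S)$ form a diagram of type $D_r$. Hence their
real span has an orthonormal basis $\eps_1,\dots,\eps_r$, depending on $F$, with
\[
 \theta=\eps_1+\eps_2,\qquad
 \alpha_{i_a}=\eps_{a+1}-\eps_{a+2}\ \ (1\le a\le r-3),\qquad
 \alpha_j=\eps_{r-1}-\eps_r,\qquad
 \alpha_{j'}=\eps_{r-1}+\eps_r .
\]
The root spaces of $\g$ for the roots $\pm\eps_a\pm\eps_b$ generate a subalgebra
$\mathfrak d_F$. We identify it with $\so_{2r}$ so that the coordinates $\eps_a$
match, and let $w_F\in S^2(\g)$ be the element \eqref{eq:laplacian}. Summing
roots gives
\begin{gather}
 \beta_j=\delta-(\eps_1+\eps_r),\qquad \beta_{j'}=\delta-(\eps_1-\eps_r),
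 \label{eq:betafork}\\
 2\eps_2=2(\alpha_{i_1}+\dots+\alpha_{i_{r-3}})+\alpha_j+\alpha_{j'}.
 \label{eq:eps2}
\end{gather}
We also put
\begin{equation}\label{eq:thetaF}
 \theta_F:=\eps_1-\eps_2
 =\theta-2(\alpha_{i_1}+\dots+\alpha_{i_{r-3}})-\alpha_j-\alpha_{j'}.
\end{equation}

\begin{lemma}[The vector of a fork]\label{lem:fork}
The simple roots of $\mathfrak d_F$ are positive roots of $\g$, and $w_F$ is a
$\g$-highest-weight vector of weight $2\eps_1=\theta+\theta_F$.
\end{lemma}

\begin{proof}
If $i\in S$, then $(\eps_1\mid\alpha_i)=0$. If $i\notin S\cup\{0\}$, then
$(\theta\mid\alpha_i)=0$, and \eqref{eq:eps2} gives
\[
 (\eps_1\mid\alpha_i)=-(\eps_2\mid\alpha_i)\in\tfrac12\mathbb Z_{\ge0},
\]
with value $0$ only when $i$ has no neighbor in $S$. Thus $\eps_1$ is dominant
for $\g$, and the root $\eps_1-\eps_2$ is positive. The other simple roots of
$\mathfrak d_F$ are simple roots of $\g$.

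It remains to see that each $e_{\alpha_i}$, $i\ne0$, kills $w_F$. For $i\in S$
this is the $\so_{2r-2}$-invariance of $\mathsf w$. For $i\notin S$ we show that
$\gamma=\alpha_i+\eps_1+\eps_a$ is neither a root nor zero, so that
$[e_{\alpha_i},X_a]=0$ for every $a$. If $(\eps_1\mid\alpha_i)=0$, then
$\alpha_i$ is orthogonal to all the $\eps_a$, and $(\gamma\mid\gamma)=4$.
Otherwise $(\gamma\mid\eps_1)\ge\frac32$, and $(\gamma\mid\gamma)\ge\frac94>2$.
\end{proof}

\subsection{Reflections along a path}

For a node $p$, with path $0=i_0,\dots,i_b=p$, put
$\tau_p=s_{i_b}\cdots s_{i_1}s_{i_0}\in\widehat W$.

\begin{lemma}[Path lemma]\label{lem:path}
Let $\xi$ be a real weight such that
\begin{enumerate}
\item[(P1)] $(\xi\mid\alpha_0)\le0$, and $(\xi\mid\alpha_i)>0$ for all $i\ne0$;
\item[(P2)] for every fork $\{j,j'\}$, at least one of $(\xi\mid\beta_j)$ and
$(\xi\mid\beta_{j'})$ is positive.
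\end{enumerate}
Then $T=\{i:(\xi\mid\beta_i)\le0\}$ is the path from $0$ to some node $p$, and
\[
 (\tau_p\xi\mid\alpha_p)=-(\xi\mid\beta_p)\ge0,
 \qquad
 (\tau_p\xi\mid\alpha_i)>0\quad(i\ne p).
\]
\end{lemma}

\begin{proof}
By (P1), $T$ contains $0$, and $(\xi\mid\beta_i)$ increases from parent to
child. So $T$ is closed under taking parents. By (P2), no node has two children
in $T$. Hence $T$ is a path $0=i_0,\dots,i_b=p$.

For distinct nodes $i,i'$, the root $s_{i'}\alpha_i$ is $\alpha_i+\alpha_{i'}$
if they are adjacent and $\alpha_i$ if they are not. Since the diagram is a
tree, this gives
\[
 \tau_p^{-1}\alpha_i=s_{i_0}\cdots s_{i_b}\alpha_i=
 \begin{cases}
  -\beta_p,& i=p,\\
  \alpha_{i_{a+1}},& i=i_a\text{ with }a<b,\\
  \beta_i,& i\notin T\text{ and the parent of $i$ is in }T,\\
  \alpha_i,&\text{otherwise}.
 \end{cases}
\]
Now pair with $\xi$. The second and fourth cases are positive by (P1), and the
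third is positive by the definition of $T$.
\end{proof}

\subsection{The maximality principle}

\begin{theorem}[Fork maximality principle]\label{thm:fork}
Let $k<0$ be an integer. Suppose that, for every fork $F$, the integer
\[
 m_F=k+r_F-1
\]
is positive and the vector $v_F=\sigma(w_F)^{m_F}$ is singular in $V^k(\g)$.
Then the $v_F$ generate $\Rad V^k(\g)$.
\end{theorem}

\begin{proof}
The ideal $N$ generated by the $v_F$ lies in positive degrees, because the $v_F$
are singular of positive degree. So $Q=V^k(\g)/N$ is nonzero. Suppose that $Q$
has a nonzero proper graded ideal. Its lowest component has degree $d>0$, and is
a finite-dimensional $\g$-module killed by $t\g[t]$. A $\g$-highest-weight
vector $v$ in this component is singular. Its weight is
$k\Lambda_0+\mu-d\delta$ with $\mu$ dominant integral. Put
\[
 \xi_0=k\Lambda_0+\widehat\rho,\qquad \xi=\xi_0+\mu-d\delta .
\]
Both weights satisfy (P1), since $k+1\le0$ and $\mu$ is dominant. By
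\eqref{eq:beta}, $(\xi_0\mid\beta_j)=m_F>0$ for $j\in F$, so $\xi_0$ satisfies
(P2).

We claim that $\xi$ satisfies (P2) as well. Fix a fork $F=\{j,j'\}$, and write
$r=r_F$ and $m=m_F$. The $X_a\in\mathfrak d_F$ commute and are pairwise
orthogonal, so all their modes commute. The vertex operator of $v_F$ is
therefore
\[
 \Bigl(\sum_{a=2}^rX_a(z)X_{-a}(z)\Bigr)^m,
\]
and it vanishes on $Q$. Its coefficient of $z^{-2m}$ is a sum of products of
$2m$ modes whose indices add up to zero. On a vector killed by $t\g[t]$, only
the products of zero modes contribute. Thus $w_F^m\in U(\mathfrak d_F)$ kills
$M=U(\mathfrak d_F)v$; this is the usual Zhu algebra relation \cite{FZ}.

By Lemma~\ref{lem:fork}, $M$ is a finite-dimensional simple $\so_{2r}$-module
whose highest weight has coordinates $\mu_a=(\mu\mid\eps_a)$.
Proposition~\ref{prop:laplace} gives $\mu_1-|\mu_r|<m$. By \eqref{eq:beta} and
\eqref{eq:betafork},
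\[
 (\xi\mid\beta_j)=m-(\mu_1+\mu_r),\qquad
 (\xi\mid\beta_{j'})=m-(\mu_1-\mu_r).
\]
The larger of these numbers is $m-(\mu_1-|\mu_r|)>0$, which proves the claim.

Lemma~\ref{lem:path} now gives nodes $p$ and $p_0$ such that $\tau_p\xi$ and
$\tau_{p_0}\xi_0$ are dominant. The level is noncritical, because
$-k<r_F\le\operatorname{rank}\g<h^\vee$. So (L1) and (L2) give
\[
 \tau_p\xi=\tau_{p_0}\xi_0=:\eta .
\]
By \eqref{eq:beta}, the path ending at $p_0$ is $\{i:|i|\le-k\}$. The nodes of a
fork have $|j|>-k$, so some node has $|i|=-k$, and hence $|p_0|=-k$.
Lemma~\ref{lem:path} for $\xi_0$ then gives $(\eta\mid\alpha_{p_0})=0$. The same
lemma for $\xi$ gives $(\eta\mid\alpha_i)>0$ for all $i\ne p$. Therefore
$p=p_0$, and so $\xi=\xi_0$. This contradicts $d>0$. Hence $Q$ is simple.
\end{proof}

To obtain Theorem~\ref{thm:main}, it remains to match notation. By
Lemma~\ref{lem:fork} and \eqref{eq:S2}, whenever $\theta_F$ is one of the roots
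$\vartheta$, the vector $w_F$ is a nonzero multiple of the corresponding vector
of Arakawa and Moreau. In each type we compute $\theta_F$ from
\eqref{eq:thetaF} and check that $m_F$ is the exponent in
Theorem~\ref{thm:main}. The vectors $v_F$ are then singular by
\cite[Theorem~4.2]{AM}, and Theorem~\ref{thm:fork} applies.

\section{The series \texorpdfstring{$D_\ell$, $\ell\ge5$}{D-l, l>=5}}\label{sec:Dl}

The node $0$ is attached to the node $2$. There are two forks:
\[
\begin{array}{c|c|c|l}
 F&\text{path to the parent}&r_F&\theta_F\\ \hline
 \{\ell-1,\ell\}&0,2,3,\dots,\ell-2&\ell&\alpha_1\\
 \{1,3\}&0,2&4&
 \alpha_3+2\sum_{i=4}^{\ell-2}\alpha_i+\alpha_{\ell-1}+\alpha_\ell
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The two roots $\theta_F$ are the highest roots of the ideals $A_1$ and
$D_{\ell-2}$ of $\g^\natural$, where $D_3=A_3$. So the forks give $w_A$ and
$w_D$. At $k=n-2$ the exponents $m_F$ are $n+\ell-3$ and $n+1$. Both are
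positive, and $k<0$ for $n=0,1$. Apply Theorem~\ref{thm:fork}.
\end{proof}

\section{The triality case \texorpdfstring{$D_4$}{D4}}\label{sec:D4}

The node $2$ has the three children $1,3,4$. The forks are $\{3,4\}$, $\{1,4\}$
and $\{1,3\}$. Each has rank $4$, and $\theta_F$ is $\alpha_1$, $\alpha_3$ and
$\alpha_4$, respectively.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) for $D_4$]
The three forks give $w_1,w_3,w_4$. Here $h^\vee=6$ and $k=n-2<0$, so every
exponent $m_F$ equals $n+1$. Apply Theorem~\ref{thm:fork}.
\end{proof}

\section{Types \texorpdfstring{$E_6$, $E_7$, $E_8$}{E6, E7, E8}}\label{sec:E}

Each diagram has exactly one fork. Roots are written by their coefficients on
the simple roots.
\[
\begin{array}{c|c|c|l|c|c|c|c}
 \g&h^\vee&F&\text{path to the parent}&r_F&\theta&\theta_F&\g^\natural\\ \hline
 E_6&12&\{3,5\}&0,2,4&5&122321&101111&A_5\\
 E_7&18&\{2,5\}&0,1,3,4&6&2234321&0112221&D_6\\
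 E_8&30&\{2,3\}&0,8,7,6,5,4&8&23465432&22343210&E_7
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) for $E_6,E_7,E_8$]
In each row $\theta_F$ is the highest root of $\g^\natural$, so the fork gives
$w$. Also $r_F=h^\vee/6+3$. At $k=n-h^\vee/6-1$ we therefore have $m_F=n+1$, and
$k<0$ for $0\le n\le h^\vee/6$. Apply Theorem~\ref{thm:fork}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
T.~Arakawa and A.~Moreau,
Joseph ideals and lisse minimal $W$-algebras,
\emph{J. Inst. Math. Jussieu} \textbf{17} (2018), 397--417; arXiv:1506.00710.

\bibitem{Perse}
O.~Per\v{s}e,
A note on representations of some affine vertex algebras of type $D$,
\emph{Glas. Mat. Ser. III} \textbf{48} (2013), 81--90; arXiv:1205.3003.

\bibitem{AKMPP}
D.~Adamovi\'c, V.~G.~Kac, P.~M\"oseneder Frajria, P.~Papi and O.~Per\v{s}e,
An application of collapsing levels to the representation theory of affine
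vertex algebras,
\emph{Int. Math. Res. Not.} (2020), no.~13, 4103--4143; arXiv:1801.09880.

\bibitem{Jin}
S.~Jin,
Completing the Arakawa--Moreau conjecture on maximal ideals of affine vertex
algebras, arXiv:2607.25249 (2026).

\bibitem{JSW}
C.~Jiang, J.~Song and T.~Wu,
Maximal ideals of universal affine vertex algebras, arXiv:2612.10317 (2026).

\bibitem{KK}
V.~G.~Kac and D.~A.~Kazhdan,
Structure of representations with highest weight of infinite-dimensional Lie
algebras, \emph{Adv. Math.} \textbf{34} (1979), 97--108.

\bibitem{Gar}
D.~Garfinkle,
\emph{A new construction of the Joseph ideal}, Ph.D. thesis, MIT, 1982.

\bibitem{FoZ}
S.~Fomin and A.~Zelevinsky,
Double Bruhat cells and total positivity,
\emph{J. Amer. Math. Soc.} \textbf{12} (1999), 335--380.

\bibitem{KW}
V.~G.~Kac and M.~Wakimoto,
Modular invariant representations of infinite-dimensional Lie algebras and
superalgebras, \emph{Proc. Natl. Acad. Sci. USA} \textbf{85} (1988), 4956--4960.

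\bibitem{BKK}
R.~Bezrukavnikov, V.~Kac and V.~Krylov,
Subregular nilpotent orbits and explicit character formulas for modules over
affine Lie algebras,
\emph{Pure Appl. Math. Q.} \textbf{20} (2024); arXiv:2209.08865.

\bibitem{Jin2}
S.~Jin,
Subregular affine cells and the level $-1$ vertex algebra of type $D$,
arXiv:2608.11997 (2026).

\bibitem{Kac}
V.~G.~Kac,
\emph{Infinite-Dimensional Lie Algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem{FZ}
I.~B.~Frenkel and Y.~Zhu,
Vertex operator algebras associated to representations of affine and Virasoro
algebras, \emph{Duke Math. J.} \textbf{66} (1992), 123--168.

\end{thebibliography}

\end{document}
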